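\documentclass[12pt]{amsart}

\usepackage{amsthm}
\usepackage{amsmath, amssymb}
\usepackage{hyperref}

\swapnumbers

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}

\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\begin{document}

\begin{abstract}
Johannson showed that if two simple 3-manifolds are glued along a closed surface $F$, then the Heegaard genus of the result is at least one fifth of the sum of their genera, up to an error linear in the genus of $F$. Schultens removed the simplicity hypothesis at the price of a further error term, which counts essential annuli. We prove the inequality with one third in place of one fifth and with no term for annuli. We also show that one third is the best possible coefficient, even when both manifolds are simple.
\end{abstract}

\title{Incompressible surfaces and Heegaard genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

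\maketitle

\section{Introduction}

In \cite{J}, Johannson showed that Heegaard genus cannot collapse when two simple 3-manifolds $X$ and $Y$ are glued along their common boundary $F$: the manifold $M=X\cup_F Y$ satisfies
\[
g(M)\geq \tfrac15\bigl(g(X)+g(Y)\bigr)-2g(F).
\]
Schultens \cite{S2} proved an inequality with the same coefficient $1/5$ for arbitrary essential surfaces. Her error term depends also on the number of disjoint non-parallel essential annuli in the pieces. We determine the best coefficient in inequalities of this kind.

Earlier work points to two possible answers.

The first is $1/2$. Bachman, Schleimer and Sedgwick \cite{BSS} obtained this coefficient when $X$ and $Y$ are small, and Schirmer \cite{Sc} obtained it for the tunnel number of a sum of two knots; see also Li \cite{L}. In the examples of Schultens and Weidmann \cite{SW}, $g(M)$ is about half of $g(X)+g(Y)$.

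The second is $1/3$. It occurs in the work of Scharlemann and Schultens on composite knots \cite{SS1} and on the Seifert pieces of a torus decomposition \cite{SS2}, and in Weidmann's bound for the rank of a malnormal amalgam of groups \cite{We}. We show that $1/3$ is the answer in general.

For a compact connected 3-manifold $M$, let $t(M)+1$ be the least genus of a Heegaard splitting of $M$ which has a handlebody on one side. Thus $t(M)=g(M)-1$ if $\partial M$ is empty or connected, and $t$ is the tunnel number for a link exterior.

Our main results are:

\begin{Thm}\label{Main}
Let $M$ be a compact, connected, orientable, irreducible 3-manifold whose boundary is empty or incompressible. Let $F\neq\emptyset$ be a properly embedded, orientable, incompressible and boundary incompressible surface, which cuts $M$ into components $M_1,\dots,M_r$. Let $\beta$ be the number of these that are graph manifolds. Then
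\[
\sum_{j=1}^r t(M_j)\ \leq\ 3\,t(M)-\tfrac52\chi(F)-\tfrac12|\partial F|+\beta .
\]
In particular, if $M=X\cup_F Y$ is closed and $F$ is connected of genus at least 2, then
\[
g(M)\ \geq\ \tfrac13\bigl(g(X)+g(Y)-5g(F)+6\bigr).
\]
If instead $F$ is a torus, then $g(M)\geq\frac13\bigl(g(X)+g(Y)-1\bigr)$.
\end{Thm}

\begin{Thm}\label{Sharp}
In each of the following, $M$ can be chosen closed, orientable, irreducible and of arbitrarily large Heegaard genus.

\smallskip
\noindent i. For every $h\geq2$ there are a constant $C$ and manifolds $M=X\cup_F Y$, with $F$ incompressible of genus $h$, such that $g(Y)\geq 3g(M)-C$.

\noindent ii. There are a constant $C$ and manifolds $M$ containing a non-separating incompressible torus, such that the manifold $Y$ obtained by cutting along it has $t(Y)\geq 3t(M)-C$.

\noindent iii. For every $\eta>0$ there are an integer $h$ and manifolds $M=X\cup_F Y$, with $X$ and $Y$ simple and $F$ of genus $h$, such that $g(X)+g(Y)\geq(3-\eta)g(M)$.
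\end{Thm}

So no coefficient larger than $1/3$ is possible, whatever function of $g(F)$ is allowed as the error, and this remains true in Johannson's setting. We do not claim that the coefficient of $g(F)$ is sharp, and we do not determine the best coefficient in the special case of a single separating torus.

The method comes from Thompson's paper \cite{T}. There the annuli in which a torus meets a handlebody are boundary compressed to produce disks, and the Heegaard surface is surgered along an annulus to produce a new handle decomposition. We use the first operation to sweep through $M$, and the second to turn the sweep into a handle decomposition of the cut-open manifold. The number of surgeries is not bounded in terms of the genus. However, up to an error depending on $\chi(F)$, all but two surgeries for each 1-handle of $M$ turn out to cost nothing.

\subsection{Outline of the paper}

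Section 2 fixes notation and collects the known facts we need. Theorem \ref{Main} is proved in Section 3 and Theorem \ref{Sharp} in Section 4.

\section{Background and Definitions}

All manifolds and surfaces are compact and orientable, except that the base of a Seifert fibration may be non-orientable. We write $|A|$ for the number of components of $A$. An {\it incompressible} surface is $\pi_1$-injective and has no disk or sphere components. A 3-manifold is {\it simple} if it is irreducible, its boundary is incompressible, and all its incompressible annuli and tori are boundary parallel. A {\it graph manifold} is a union of Seifert-fibered spaces along boundary tori. To {\it puncture} a 3-manifold is to remove finitely many open balls, possibly none.

\subsection{Counting handles}

Let $Z$ be a 3-manifold and $A$ a subsurface of $\partial Z$, neither necessarily connected. Let $t(Z,A)$ be the least value of
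\[
\#\{\text{1-handles}\}-\#\{\text{0-handles}\}
\]
over all ways of building $Z$ from a collar of $A$ by attaching handles. Put $t(Z)=t(Z,\emptyset)$; this agrees with the definition in the introduction. For a simple closed curve $x\subset\partial Z$ we write $t(Z,x)$ when $A$ is an annular neighborhood of $x$.

If $Z$ is glued to $W$ along $A$, and $B\subset\partial W$ is disjoint from $A$, then
\begin{equation}\label{add}
t(W\cup_A Z,B)\leq t(W,B)+t(Z,A).
\end{equation}
Also
\begin{equation}\label{rel}
t(Z,A)\leq t(Z)+|A|.
\end{equation}
Indeed, a product $A\times I$ attached along both of its ends contributes one $(i+1)$-handle for each $i$-handle of $A$, and $A$ needs only $|A|$ 0-handles.

If $A$ is an annulus, we call $A\times I$, attached along $\partial A\times I$, a {\it round handle}. It surgers the boundary along $A$, and consists of one 1-handle and one 2-handle. Making a puncture, or filling one in, uses only a 2-handle or a 3-handle and so does not change $t$.

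\subsection{Thin position}\label{thin}

A compression body may be disconnected, and its components may be handlebodies or balls. Its negative boundary contains no spheres.

Let $M$ and $F$ be as in Theorem \ref{Main}. By Scharlemann and Thompson \cite{ST}, the handles of a splitting which realizes $t(M)$ can be rearranged to give a strongly irreducible generalized Heegaard splitting
\[
M=C_1\cup C_1'\cup\dots\cup C_k\cup C_k'.
\]
Here $C_i$ and $C_i'$ are compression bodies with $\partial_+C_i=\partial_+C_i'$, $\partial_-C_i'=\partial_-C_{i+1}$, $\partial_-C_1=\emptyset$ and $\partial_-C_k'=\partial M$, and
\begin{equation}\label{total}
\sum_{i=1}^k\bigl(\chi(\partial_-C_i)-\chi(C_i)\bigr)=t(M).
\end{equation}
The surface $F$ can be isotoped to meet all the surfaces $\partial_\pm C_i$ transversely, in curves which do not bound disks in $F$. This standard consequence of strong irreducibility goes back to Kobayashi \cite{K}; see \cite[Lemma 6]{S1} and \cite{S2}. After this isotopy $F$ meets each compression body in an incompressible surface.

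\subsection{Gluing and rank}\label{tools}

Suppose a connected 3-manifold $W$ is cut into pieces along a properly embedded surface $G$ with no disk or sphere components. The usual innermost circle and outermost arc argument gives:

\smallskip
\noindent (G) {\it Suppose the pieces are irreducible, the curves of $\partial G$ are essential in the boundaries of the pieces, and every compressing disk for the boundary of a piece crosses these curves at least three times. Then $W$ is irreducible, and $G$ and $\partial W$ are incompressible.}
\smallskip

A {\it character} is a homomorphism $\pi_1W\to\{\pm1\}$. Given one, let $\Lambda$ denote $\mathbb Z/3$ with the resulting action of $\pi_1W$. A cocycle is determined by its values on generators, so
\begin{equation}\label{rank}
\dim H^1(W;\Lambda)\leq \operatorname{rank}\pi_1W\leq t(W)+1.
\end{equation}
Bounds of this type were used for Montesinos knots by Lustig and Moriah \cite{LM}. By the Mayer--Vietoris sequence, characters on the pieces which agree on $G$ extend to $W$, and so do cohomology classes on the pieces which agree on $G$.

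\section{Proof of Theorem \ref{Main}}

The proof rests on two lemmas. The first finds a Morse function on $M$ for which $F$ has no isolated maxima or minima. The second counts the handles which this function induces on $M$ cut along $F$.

\begin{Def}
Let $G$ be a properly embedded surface in a 3-manifold $C$. A Morse function $f$ on $C$, locally constant on $\partial C$, is {\em adapted} to $G$ if it has no critical points on $G\cup\partial C$, and the critical set of $f|_G$ consists of nondegenerate saddles and nondegenerate circles of maxima or minima. We write $\mu_i$ for the number of critical points of $f$ of index $i$.
\end{Def}

A subsurface of $G$ bounded by regular level curves of an adapted function has Euler characteristic equal to minus the number of its saddles. Hence no regular level curve, and no critical circle, bounds a disk in $G$.

\begin{Lem}\label{LA}
Let $M$ and $F$ be as in Theorem \ref{Main}. Then there is a Morse function on $M$ which is adapted to $F$, has $\partial M$ (if nonempty) as its top level, and has $\mu_1-\mu_0=t(M)$.
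\end{Lem}

\begin{proof}
Let $G$ be an incompressible surface in a compression body $C$. We claim there is an adapted function $f\colon C\to[0,1]$ with $f^{-1}(0)=\partial_-C$, $f^{-1}(1)=\partial_+C$ and $\mu_2=\mu_3$. We induct on $(-\chi(G),|G|)$, ordered lexicographically.

\smallskip
Case 1: $G$ is boundary incompressible.

Then $C$ has a complete collection of disks disjoint from $G$. Cutting along them leaves balls, which miss $G$, and $\partial_-C\times I$. In the product, $G$ is isotopic to a union of vertical annuli and closed horizontal surfaces \cite[\S3]{Wa}. Take the standard function, with critical points of index 0 and 1 only. Tilt each horizontal surface so that it has only saddles and circles of extrema. This is possible because a closed surface of positive genus is a union of pairs of pants and annuli.

\smallskip
Case 2: $G$ has a boundary compressing disk $\Delta$ incident to a component which is not an annulus.

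Say $\Delta$ meets $\partial_+C$; the other case is the same. A regular neighborhood of $\partial_+C\cup\Delta$ is a product in which $G$ has one saddle and no other critical points. Its complement is a copy of $C$, and contains $G$ cut along an essential arc. This surface has no disk components, so it is incompressible, and induction applies.

\smallskip
Case 3: $G$ has a boundary compressing disk $\Delta$ incident to an annulus $A$.

Let $U$ be a regular neighborhood of $A\cup\Delta$ on the side of $A$ containing $\Delta$. It is a solid torus in which $A$ is longitudinal. Its boundary consists of $A$, a pair of pants in $\partial C$, and a disk $D$ disjoint from $G$.

Suppose $\partial A\subset\partial_+C$. A regular neighborhood of $\partial_+C\cup D$ carries a function with one critical point, of index 1, and with no critical points on $G$. The complement is $C$ cut along $D$, which is a compression body. In it $A$ is parallel into the positive boundary across $U$. So there is a collar of the positive boundary, containing $U$, in which $A$ has a single circle of minima and the rest of $G$ is vertical. Remove this collar and apply induction to $G-A$.

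If $\partial A\subset\partial_-C$, then $D$ cuts off a ball from $C$, and the ball misses $G$. We proceed in the same way, starting from $\partial_-C$. Now $D$ gives a critical point of index 2, the ball gives one of index 3, and $A$ has a circle of maxima.

\smallskip
This proves the claim. Since $\mu_2=\mu_3$, we have $\mu_1-\mu_0=\chi(\partial_-C)-\chi(C)$. Apply the claim to the compression bodies of Section \ref{thin}, turn the function upside down on each $C_i'$, and stack the results. Each $C_i'$ contributes zero to $\mu_1-\mu_0$, so the lemma follows from \eqref{total}.
\end{proof}

Fix such a function $f$. After a small perturbation, the critical points of $f$ and the saddles and critical circles of $f|_F$ all lie at different levels. Since $F$ is incompressible, its regular level curves and critical circles are homotopically nontrivial in $M$.

Let $W$ be $M$ cut along $F$, and let $W_s$ be the part of $W$ where $f\leq s$. The {\it top} of a component $Z$ of $W_s$ is $Z\cap f^{-1}(s)$. A curve in the top is {\it essential} if it bounds no disk there.

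\begin{Def}
Let $s$ be a regular value of $f$ and of $f|_F$. A {\em weighting} of $W_s$ assigns to each component $Z$ an integer $w(Z)$ and one of three types, subject to the following conditions.
\begin{itemize}
\item If $Z$ is {\em spherical}, it is a punctured 3-sphere disjoint from $F$, and $w(Z)=-3$.
\item If $Z$ is {\em light}, it is a punctured graph manifold whose top consists of spheres, annuli and tori. Moreover $t(Z)\leq w(Z)+1$, and $t(Z,x)\leq w(Z)+1$ for every essential simple closed curve $x$ in the top.
\item If $Z$ is {\em heavy}, then $t(Z)\leq w(Z)$.
\end{itemize}
\end{Def}

A light component can always be made heavy by adding 1 to its weight.

Let $m_+$ and $m_-$ be the numbers of circles of maxima and of minima of $f|_F$. As the level rises, each saddle either splits one level curve into two or merges two into one. Let $\sigma_1$ count the saddles of the first kind and $\sigma_2$ those of the second.

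\begin{Lem}\label{LB}
$W$ has a weighting with total weight at most
\[
3(\mu_1-\mu_0)+2\sigma_1+3\sigma_2+m_+-m_-.
\]
\end{Lem}

\begin{proof}
We begin with the empty set and carry a weighting up through the critical levels.

Near a critical point of $f|_F$ there are coordinates in which $F=\{z=0\}$ and $f=z+f|_F$. Call $z\geq0$ the {\it upper side} and $z\leq0$ the {\it lower side}. On the upper side, $W_s$ gains a thickened copy of whatever $F\cap\{f\leq s\}$ gains. On the lower side the homeomorphism type of $W_s$ is unchanged, but the top loses a copy of the same band or annulus.

\smallskip
Case 1: A critical point of $f$ of index 0.

A ball appears, and we call it spherical. The total weight changes by $-3$.

\smallskip
Case 2: A critical point of $f$ of index 1.

If the 1-handle joins a spherical component to a different component $Z$, the result is a punctured copy of $Z$, and we give it the type and weight of $Z$. If both feet lie on one spherical component, the result has $t\leq0$, and we call it heavy of weight 0. Otherwise, make the components containing the two feet heavy, and add 1 more for the handle. In each situation the total weight rises by at most 3.

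\smallskip
Case 3: A critical point of $f$ of index 2 or 3.

A heavy component keeps its type and weight. A 3-handle, or a 2-handle attached along an inessential curve, only changes the number of punctures, and again we keep the type and weight. There remains a 2-handle attached to a light component $Z$ along an essential curve $x$. Build the resulting manifold $Z'$ by starting with the 2-handle, regarded as a 0-handle. By \eqref{add},
\[
t(Z')\leq -1+t(Z,x)\leq w(Z),
\]
so we may call $Z'$ heavy of weight $w(Z)$. The total weight is unchanged.

\smallskip
Case 4: A saddle of $f|_F$.

On the lower side, a component of the top is cut along a properly embedded arc. That component is not an annulus, since otherwise a level curve of $F$ would bound a disk in $M$. So it lies in a heavy component of $W_s$, and no condition is affected.

On the upper side a 1-handle is attached. Its feet lie on components which meet $F$, and so are not spherical. Make these heavy and add 1 for the handle. The total weight rises by at most 3. If the saddle splits one curve into two, both feet lie on the same component, and the total weight rises by at most 2.

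\smallskip
Case 5: A circle of minima of $f|_F$.

On the lower side the top is cut along a curve which is nontrivial in $M$. If this happens in a light component, an annulus becomes two annuli or a torus becomes an annulus, so the component stays light.

On the upper side a new solid torus $Z$ appears, whose top is a longitudinal annulus with core $x$. Since $t(Z)=t(Z,x)=0$, we may call it light of weight $-1$. The total weight changes by $-1$.

\smallskip
Case 6: A circle of maxima of $f|_F$.

On the lower side an annulus disappears from the top, which affects no condition. On the upper side a round handle is attached along two boundary curves $x_1$ and $x_2$ of the top, and the top is joined up across them. Let $Z_i$ be the component containing $x_i$, and let $Z'$ be the resulting component. Neither $Z_i$ is spherical. We show that it suffices to raise the total weight by 1.

If $Z_1$ and $Z_2$ are both heavy, whether equal or not, this is clear, since a round handle contains one 1-handle.

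If both are light, then $Z'$ is a punctured graph manifold. Indeed, $x_1$ and $x_2$ are disjoint nontrivial curves on boundary tori, and collars of these tori together with the round handle form a circle bundle.

Suppose $Z_1\neq Z_2$ and $Z_2$ is light. Then $Z'$ is $Z_1$ with $Z_2$ glued on along a neighborhood of $x_2$. By \eqref{add},
\[
t(Z',B)\leq t(Z_1,B)+w(Z_2)+1,
\]
where $B$ is empty or is a curve in the interior of the top of $Z_1$. Give $Z'$ the type of $Z_1$ and the weight $w(Z_1)+w(Z_2)+1$. If $Z_1$ is heavy we are done. If $Z_1$ is light, two annuli of the top have merged into one, and every essential curve in the new top is isotopic into the top of $Z_1$ or of $Z_2$. The displayed inequality, and the one with $Z_1$ and $Z_2$ exchanged, show that $Z'$ is light.

Finally suppose $Z_1=Z_2=Z$ is light. Call $Z'$ light of weight $w(Z)+1$. The required bounds hold for $t(Z')$ and for all curves which come from the top of $Z$. New essential curves arise only when $x_1\cup x_2$ bounds an annulus $A$ of the top, which then closes up to a torus $T$. In that event $Z'=(T\times I)\cup_A Z$. For any essential $x\subset T$, the product $T\times I$ is a neighborhood of $x$ together with one round handle. Hence
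\[
t(Z',x)\leq 1+t(Z,A)\leq w(Z)+2=w(Z')+1.
\]

Adding up the changes in the six cases proves the lemma.
\end{proof}

\noindent {\em Conclusion of proof of Theorem \ref{Main}:}

The number of level curves of $F$ starts at 0 and ends at $|\partial F|$, so
\[
2m_--2m_++\sigma_1-\sigma_2=|\partial F|.
\]
Also $\sigma_1+\sigma_2=-\chi(F)$. With Lemma \ref{LA}, the bound of Lemma \ref{LB} becomes
\[
\sum_j w(M_j)\leq 3t(M)-\tfrac52\chi(F)-\tfrac12|\partial F|.
\]
Every $M_j$ meets $F$, so none is spherical, and at most $\beta$ of them are light. Therefore $\sum t(M_j)\leq\sum w(M_j)+\beta$, which is the first assertion. For the others, note that $\beta=0$ when $F$ is closed and connected of genus at least 2, and that $\beta\leq2$ when $F$ is a torus. \qed

\section{Proof of Theorem \ref{Sharp}}

The proof above suggests what an extremal example should look like: nearly every 1-handle should join two light components. Two solid tori joined by a 1-handle form the exterior of a rational tangle, and this is our main building block.

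\begin{Def}
A {\em block} is one of the following two genus 2 handlebodies. The boundary of each is divided into two pairs of pants $Q^-$ and $Q^+$ and three annuli, and each carries a character.

The block $P$ is the exterior of the rational tangle with three vertical half twists. The annuli $a$ and $b$ surround the two strings. The annulus $c$ is a neighborhood of the circle separating the two left endpoints from the two right endpoints. The pants $Q^-$ and $Q^+$ lie to the left and right of $c$, and each of $a,b,c$ joins $Q^-$ to $Q^+$. The character sends both meridians to $-1$, and so is trivial on $c$.

The block $E$ is $R\times[0,1]$, where $R$ is a torus with one hole. Let $\gamma$ and $\gamma'$ be simple closed curves in $R$ in the homology classes $(1,0)$ and $(1,3)$. The annuli are a neighborhood $u$ of $\gamma\times\{0\}$, a neighborhood $v$ of $\gamma'\times\{1\}$, and $z=\partial R\times[0,1]$. Thus $Q^-\cup u=R\times\{0\}$ and $Q^+\cup v=R\times\{1\}$. The character is trivial.
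\end{Def}

The disk separating the two strings shows that $P$ is a collar of $a\cup b$ with one 1-handle, and dually a collar of $Q^-\cup c\cup Q^+$ with one 2-handle. So
\begin{equation}\label{cost}
t(P,a\cup b)\leq1,\qquad t(P,Q^-\cup c\cup Q^+)\leq0.
\end{equation}
It follows that $t(P,b)\leq1$ and $t(P,Q^-\cup Q^+)\leq1$ as well.

\begin{Lem}\label{LC}
Each block has the following properties.

\noindent 1. Every compressing disk for its boundary crosses $\partial Q^-\cup\partial Q^+$ at least three times.

\noindent 2. Every incompressible annulus disjoint from $\partial Q^-\cup\partial Q^+$ is boundary parallel.

\noindent 3. Some nonzero class in its first cohomology with coefficients in $\Lambda$ vanishes on $Q^-$ and on $Q^+$.
\end{Lem}

\begin{proof}
The cores of the three annuli are nontrivial, are not proper powers, and are pairwise non-conjugate even up to inversion. In $P$ this is seen in homology, where $[a]$ and $[b]$ form a basis and $[c]=\pm[a]\pm[b]$. In $E$ the cores are $\gamma$, $\gamma'$ and the commutator of a basis.

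A curve crossing $\partial Q^-\cup\partial Q^+$ at most twice is isotopic into $Q^\pm$ in the case of $P$, and into $R\times\{0,1\}$ in the case of $E$. These surfaces are incompressible, which proves 1.

For 2, both boundary curves of the annulus must be parallel to the same core. The annulus then cuts off a solid torus from the handlebody. It is longitudinal there because the core is not a proper power.

For 3 in $E$, take the intersection number mod 3 with $\gamma$, which equals that with $\gamma'$. In $P$, take the Fox 3-coloring in which the two upper endpoints have colors 0 and 1. After three half twists the colors are again 0 and 1, in the same order. So both left endpoints have color 0 and both right endpoints have color 1. The coloring is a homomorphism $\pi_1P\to\mathbb Z/3\rtimes\{\pm1\}$ lifting the character, that is, a cocycle with values in $\Lambda$. It is onto, so the cocycle is not a coboundary. Each $\pi_1Q^\pm$ has image of order 2, so there the cocycle is a coboundary.
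\end{proof}

\begin{Def}
Fix $n\geq3$. A {\em $P$-chain} is a union of copies $P_1,\dots,P_{2n-1}$ of $P$, with $Q^+_i$ glued to $Q^-_{i+1}$ so that the annuli line up to form three long annuli $\mathbf a=\bigcup a_i$, $\mathbf b=\bigcup b_i$ and $\mathbf c=\bigcup c_i$.

An {\em $E$-chain} is a union of copies $E_1,\dots,E_{n+1}$ of $E$, with $Q^+_k$ glued to $Q^-_{k+1}$ so that $z_k,u_{k+1},v_k,z_{k+1}$ are consecutive. All its annuli except $u_1$ and $v_{n+1}$ then form one long annulus. This contains the annulus $\mathbf d=d_1\cup\dots\cup d_{2n-1}$, where
\[
d_{2k-1}=v_k,\qquad d_{2k}=z_{k+1}\cup u_{k+2}.
\]

The {\em ends} of a chain are its two unglued pairs of pants. A {\em cap} is a simple manifold with connected boundary, together with a character and a nonempty family of disjoint pairs of pants in the boundary whose union has connected complement.
\end{Def}

Caps with $m$ pairs of pants exist for every boundary genus $k\geq2m$, and the character can be prescribed on the pants. To see this, recall that by Myers \cite[Theorem 1.1]{M} a ball contains $k$ disjoint proper arcs whose exterior $Z$ is simple. It has a character which is nontrivial on $\partial Z$. Choose $m$ pairs of pants with connected complement. The prescribed character extends over $\partial Z$, because the mod 2 homology of the pants injects. Homeomorphisms of $\partial Z$ act transitively on its nontrivial characters, so after moving the pants the character extends over $Z$.

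\begin{Lem}\label{LD}
Let $W$ be a connected manifold obtained by pairing off the ends of some chains with the pants of some caps, by gluings which match the characters. Then $W$ is simple. Moreover $H^1(W;\Lambda)$ has a subspace, of dimension equal to the number of blocks, whose classes vanish on the pants of every block.
\end{Lem}

\begin{proof}
The second statement follows from Lemma \ref{LC}(3) and Section \ref{tools}.

Let $G$ be the union of the pants. By (G) and Lemma \ref{LC}(1), $W$ is irreducible and $G$ and $\partial W$ are incompressible. Each component of $\partial W$ meets a cap and so has negative Euler characteristic. Suppose $A$ is an incompressible annulus or torus which is not boundary parallel. Isotope it to minimize first $|\partial A\cap\partial G|$ and then $|A\cap G|$. Then $\partial A$ and $\partial G$ form no bigon in $\partial W$, and every circle of $A\cap G$ is nontrivial in both surfaces.

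Suppose $\partial A$ meets $\partial G$. An outermost inessential arc in $A$ would cut off a disk crossing $\partial G$ twice. The boundary of this disk would be trivial in the boundary of its block or cap, and would give a bigon. So $G$ cuts $A$ into rectangles. Since $\partial A$ cannot turn back inside the annuli of a chain, one of the rectangles lies in a cap $Z$. Its boundary bounds a disk in $\partial Z$, from which $\partial G$ cuts off a bigon. That bigon must lie in $G$, and then an innermost such bigon boundary compresses $A$. Since $W$ is irreducible with incompressible boundary, $A$ is boundary parallel, a contradiction.

So $\partial A$ misses $\partial G$. Blocks and caps contain no incompressible tori, so $G$ cuts $A$ into one or more annuli. Each is parallel to an annulus in the boundary of its block or cap. The circles of $A\cap G$ are boundary parallel in $G$, so we may assume they lie in a thin collar of $\partial W$. The annuli of parallelism then lie in this collar too, since none can contain the central part of a pair of pants. Hence $A$ is homotopic rel boundary into the collar. This is impossible for a torus, and for an annulus it implies that $A$ is boundary parallel \cite{Wa}.
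\end{proof}

\noindent {\em Conclusion of proof of Theorem \ref{Sharp}:}

In each part we build a submanifold $M_0$ of $M$ one piece at a time. The {\it cost} of a piece $Z$ is $t(Z,A)$, where $A$ is its intersection with the earlier pieces. By \eqref{add}, $t(M_0)$ is at most the total cost. We write $O(1)$ for a quantity bounded independently of $n$.

\smallskip
Part i.

Glue caps of boundary genus $h$ and $2$, each with one pair of pants, to the ends of a $P$-chain. The result $Y_0$ is simple, with connected boundary of genus $h$. Let $S$ be a Seifert-fibered space over a disk $\Delta$ with $n$ exceptional fibers of order 3. Identify three disjoint fibered annuli in $\partial S$ with $\mathbf a$, $\mathbf b$ and $\mathbf c$. Do this so that $Y_0\cup S$ is orientable and the initial curves of $\mathbf a$ and $\mathbf c$ cobound one of the three remaining annuli of $\partial S$. Another of the remaining annuli then joins the initial curve of $\mathbf b$ to the final curve of $\mathbf a$ or $\mathbf c$. So $\partial(Y_0\cup S)$ is connected of genus $h$. Glue a fixed simple manifold $Z$ to it to obtain a closed manifold $M$.

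Let $S'\subset S$ lie over a subdisk of $\Delta$ which contains all the cone points and meets $\partial\Delta$ exactly in the arc below $\mathbf c$. Put $Y=Y_0\cup_{\mathbf c}S'$ and $F=\partial Y$, a surface of genus $h$. The other side $X$ of $F$ is $Z$ with a solid torus attached along three longitudinal annuli. By (G), $X$ and $Y$ are irreducible with incompressible boundary. So $M$ is irreducible and $F$ is incompressible.

Give $S'$ the trivial character. Killing the fiber in $\pi_1S'$ leaves a free product of $n$ copies of $\mathbb Z/3$. So $S'$ has $n$ independent classes which vanish on $\mathbf c$. The $2n-1$ classes on $Y_0$ from Lemma \ref{LD} also vanish on $\mathbf c$. By \eqref{rank},
\[
g(Y)\geq 3n-1.
\]

Now we bound $g(M)$. In $\Delta$, draw a rectangle free of cone points which joins the arc below $a_1\cup\dots\cup a_{2n-3}$ to the arc below $c_3\cup\dots\cup c_{2n-1}$. Cut it into strips, so that the solid torus $U_i$ over the $i$th strip joins $a_i$ to $c_{i+2}$. Outside the rectangle choose $n$ disjoint half-disks, based on the arcs below $b_1,b_3,\dots,b_{2n-1}$ and each containing one cone point. Let $V_1,\dots,V_n$ be the solid tori over them. Let $M_0$ be the union of the chain, the $U_i$ and the $V_k$. Build it in the order
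\begin{gather*}
V_1,\ \dots,\ V_n;\\
P_{2n-1},\ U_{2n-3},\ P_{2n-3},\ \dots,\ U_1,\ P_1;\\
P_2,\ U_2,\ P_4,\ \dots,\ U_{2n-4},\ P_{2n-2}.
\end{gather*}
Each $V_k$ costs 0. Each $U_i$ is attached along a single longitudinal annulus and costs 0. Each odd $P_i$ is attached along $a_i\cup b_i$, or along $b_i$ alone if $i=2n-1$, and costs at most 1 by \eqref{cost}. The block $P_2$ is attached along its two pairs of pants and costs at most 1. Every other even $P_i$ is attached along $Q_i^-\cup c_i\cup Q_i^+$ and costs at most 0. Hence $t(M_0)\leq n+1$.

The rest of $M$ consists of two solid tori, the two caps and $Z$, attached in turn along surfaces with boundedly many components. By \eqref{add} and \eqref{rel}, $g(M)\leq n+O(1)$. This gives the required inequality. Here and below, Theorem \ref{Main} shows that $g(M)$ tends to infinity with $n$.

\smallskip
Part ii.

Join the two ends of a $P$-chain by a product, so that $\mathbf c$ closes up to a torus $T'$ while $\mathbf a$ and $\mathbf b$ together form a single torus $T$. By (G), the result $Y_0$ is irreducible with incompressible boundary. Let $S$ be a Seifert-fibered space over an annulus with $n$ exceptional fibers of order 3. Form an orientable manifold $M$ by gluing $\partial S$ to $T\cup T'$, with fibers going to the cores of the annuli, so that $\mathbf a$ and $\mathbf c$ run in the same direction around the base. Then $M$ is irreducible, $T$ is incompressible and non-separating, and cutting along $T$ gives $Y=Y_0\cup_{T'}S$.

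The manifold $M_0$ of part i embeds in $M$ just as before. Its complement consists of the product region and one solid torus, so $t(M)\leq n+O(1)$.

The characters of the blocks extend to $Y_0$. After multiplying, if necessary, by the character dual to one of the pants, we may assume the extension is trivial on $T'$. Extend it trivially over $S$. Lemma \ref{LC}(3) gives $\dim H^1(Y_0;\Lambda)\geq2n-1$, while $\dim H^1(S;\Lambda)\geq n$ and $\dim H^1(T';\Lambda)=2$. By the Mayer--Vietoris sequence and \eqref{rank}, $t(Y)\geq3n-4$.

\smallskip
Part iii.

Fix $q\geq2$ with $(3q+1)/(q+1)>3-\eta$. Take $q$ copies of the $P$-chain, distinguished by superscripts, and $q+1$ copies of the $E$-chain. For $j<q$ identify $\mathbf c^j$ with $\mathbf a^{j+1}$. Identify each of the $q+1$ annuli $\mathbf a^1,\mathbf b^1,\dots,\mathbf b^q$ with the annulus $\mathbf d$ of its own $E$-chain. Every identification matches the $i$th subannulus with the $i$th subannulus. Call the result $M_0$.

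Build $M_0$ in stages. At stage $k$, for $1\leq k\leq n$, attach first the block $E_k$ of every $E$-chain, then
\[
P^1_{2k-1},\ P^2_{2k-1},\ \dots,\ P^q_{2k-1},
\]
and then, if $k\geq2$,
\[
P^q_{2k-2},\ P^{q-1}_{2k-2},\ \dots,\ P^1_{2k-2}.
\]
Finish with the blocks $E_{n+1}$. The costs are as follows.
\begin{itemize}
\item Each $E_1$ is a genus 2 handlebody and costs 1. Each $E_2$ is attached along $Q^-$ and costs at most 1. For $k\geq3$, the block $E_k$ is attached along $Q^-\cup u=R\times\{0\}$ and costs 0.
\item Each $P^j_{2k-1}$ is attached along $a\cup b$ and costs at most 1.
\item For $j<q$, the block $P^j_{2k-2}$ is attached along $Q^-\cup c\cup Q^+$, enlarged by the annuli $z_k$ that it meets. These are collars of boundary curves, so the cost is at most 0. For $j=q$ the annulus $c$ is missing, and the cost is at most 1.
\end{itemize}
Therefore $t(M_0)\leq(q+1)(n+2)$.

The chains are glued in the pattern of a tree. So we may divide them into two classes, with every identification joining one class to the other. Let $X$ be obtained by gluing all the chains of the first class to a single cap, and define $Y$ likewise from the second class. Both are simple by Lemma \ref{LD}, and both have connected boundary. Choose the caps, independently of $n$, so that $\partial X$ and $\partial Y$ have the same genus $h$.

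The $2q$ annuli to be identified have connected complement in $\partial X$ and in $\partial Y$. Orient $X$ and $Y$ compatibly with an orientation of $M_0$. The identifications then extend to an orientation-reversing homeomorphism $\partial X\to\partial Y$, and we let $M=X\cup_F Y$ be the resulting manifold. It is obtained from $M_0$ by attaching the two caps along $4q+2$ pairs of pants, and then a handlebody along its whole boundary. This handlebody is a thickening of the complement of the annuli in $F$. So
\[
g(M)\leq(q+1)n+O(1).
\]
On the other hand, by Lemma \ref{LD} and \eqref{rank}, $g(X)+g(Y)$ is at least the total number of blocks, which is
\[
q(2n-1)+(q+1)(n+1)=(3q+1)n+1.
\]
Hence $g(X)+g(Y)\geq(3-\eta)g(M)$ for all large $n$. \qed

\end{document}
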